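\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}

\title{An elementary proof of the uniqueness criterion\\
for a diffusion source observed after an incident}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve
$$
\partial_tu=\Delta u+\mu(t)f(x)
$$
in a bounded domain with vanishing initial and boundary values, and let
$\mu$ vanish after a time $T$. Cheng, Lu and Yamamoto showed that the
values of $u$ at one point, over a time interval later than $T$,
determine $\mu$ exactly when the reciprocals of the eigenvalues visible
at that point have an infinite sum. Their proof invokes Weyl's law and
the M\"untz theorem on an interval away from the origin. We give a short
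proof which invokes neither. Uniqueness comes from an integration by
parts. Non-uniqueness comes from a three-point recursion, which produces
a smooth source of total amount one that the observation cannot detect.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded smooth domain. Our subject is the
problem
\begin{equation}\label{heat}
\left\{\begin{array}{ll}
\partial_tu=\Delta u+\mu(t)f(x) & \mbox{in }\Omega\times(0,\infty),\\
u=0 & \mbox{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=0 & \mbox{in }\Omega.
\end{array}\right.
\end{equation}
We fix $0<T<T_1<T_2$. The functions $f\in L^2(\Omega)$ and
$\mu\in L^2(0,T)$ are real-valued, and every function on $(0,T)$ is
extended to $\R$ by zero. Thus the release is over before the
observation period $(T_1,T_2)$ begins.

Let $A$ be the operator $-\Delta$ on $H^2(\Omega)\cap H_0^1(\Omega)$.
We write $0<\la_1<\la_2<\cdots$ for its distinct eigenvalues and $P_j$
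for the orthogonal projection onto the eigenspace of $\la_j$. The
solution of \eqref{heat} is given by Duhamel's formula
\begin{equation}\label{duhamel}
u_\mu(\cdot,t)=\int_0^t\mu(s)e^{-(t-s)A}f\,ds.
\end{equation}
For $t>T$ it belongs to $C^1(\overline\Omega)$, as we check in
Section 2, so the data below make sense.

Cheng, Lu and Yamamoto \cite{CLY} studied several inverse problems with
such late observations. We take as their main theorem the necessary and
sufficient condition for uniqueness in every dimension,
\cite[Theorem 2]{CLY}, and our purpose is to simplify its proof. Their
stability estimates and their results on the wave equation are not
treated here.

\subsection{Determination of $\mu(t)$ from one point}

\noindent{\bf Inverse Problem.}
{\it Knowing $f$ and a point $x_0\in\Omega$, recover $\mu$ from
$u_\mu(x_0,t)$, $T_1<t<T_2$.}

\medskip
The modes visible at $x_0$ are indexed by
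$$
J(x_0):=\{j\in\N;\ (P_jf)(x_0)\ne0\}.
$$

\begin{theorem}\label{main}
{\rm(i)} Let $\sum_{j\in J(x_0)}1/\la_j=\infty$. If
$\mu_1,\mu_2\in L^2(0,T)$ and $u_{\mu_1}(x_0,t)=u_{\mu_2}(x_0,t)$ for
$T_1<t<T_2$, then $\mu_1=\mu_2$ almost everywhere.

\noindent{\rm(ii)} Let $\sum_{j\in J(x_0)}1/\la_j<\infty$. Then there is
$\mu\in C_0^\infty(0,T)$ such that $\int_0^T\mu\,dt=1$ and
$u_\mu(x_0,t)=0$ for $T_1<t<T_2$.
\end{theorem}

This contains both directions of \cite[Theorem 2]{CLY}. There $f$ is a
non-zero function in $C_0^\infty(\Omega)$, and $\mu_1,\mu_2$ are non-zero
functions which lie in $H^1(0,T_0)$ for all $T_0>0$ and vanish for
$t\ge T$. Such functions are continuous, so (i) gives their equality at
every point of $(0,T)$. In case (ii), $2\mu$ and $\mu$ are different
members of that class with the same data. For $d=1$ we have
$\la_j=(j\pi/|\Omega|)^2$, and the corollary in \cite{CLY} follows too.

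\medskip\noindent{\bf Corollary.}
{\it If $d=1$, the data never determine $\mu$, nor even
$\int_0^T\mu\,dt$.}

\medskip
For observations beginning at $t=0$, see Saitoh, Tuan and Yamamoto
\cite{STY}. For late observations of time-fractional equations, see
Yamamoto \cite{Y}.

The proof in \cite{CLY} uses Weyl's law to reduce the problem to the
vanishing of the moments $\int_0^Te^{\la_jt}\mu(t)\,dt$. It then quotes
the M\"untz theorem on $[1,e^T]$ from Borwein and Erd\'elyi \cite{BE},
and that theorem carries the difficulty. Its sufficiency half follows
from the Blaschke condition for bounded holomorphic functions, or from
the short argument of von Golitschek \cite{G} together with the
Weierstrass theorem. Its necessity half is harder than on $[0,1]$ and is
due to Clarkson and Erd\H{o}s \cite{CE} and Schwartz \cite{S}. Luxemburg
and Korevaar \cite{LK} gave a direct proof by constructing entire
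functions of small exponential type with prescribed zeros. We refer to
Almira \cite{A} and Redheffer \cite{R} for surveys.

We keep the reduction to moments from \cite{CLY}, but a choice of signs
replaces Weyl's law. Both halves of the moment problem are then settled
on the real line, without an approximation theorem, estimates for
M\"untz polynomials or canonical products, or the Paley--Wiener theorem.
The largest saving is in the harder half, whose only estimate is
\begin{equation}\label{quad}
|(1+\zeta)(6-\zeta)|\le10\qquad\mbox{for }|\zeta|=1.
\end{equation}

\medskip\noindent{\bf Remark on the origin of the ideas.}
The identity used for (i) is a continuous-time form of Robinson's
energy-delay theorem in signal processing (see Claerbout \cite{C}). The
operation behind it is division by one Blaschke factor. For (ii), the
plan of adding one zero at a time without increasing the $L^2$ norm, and
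then taking a weak limit, is Feller's \cite{F}. His recursion, however,
spreads the support over a half-line. Compensating for prescribed zeros
by cosine factors is classical (see \cite{LK,R}), and $1+\zeta$ in
\eqref{quad} is such a factor. Our recursion was suggested by the
Lax--Wendroff scheme \cite{LW}, which is $L^2$-stable in spite of a
negative weight. We have not seen the energy identity or this recursion
applied to the M\"untz problem before.

\subsection{Determination of $\mu(t)$ or $f(x)$ from boundary data}

The same argument gives Proposition 2 and Theorem 4 (i) of \cite{CLY},
which are proved there with a Carleman estimate. Let $\gamma$ be a
non-empty relatively open subset of $\partial\Omega$, and let
$\partial_\nu$ be the outward normal derivative.

\begin{proposition}\label{bdry}
{\rm(i)} For given $f$, the values of $\partial_\nu u$ on
$\gamma\times(T_1,T_2)$ determine $\mu$ if and only if
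$\sum_{P_jf\ne0}1/\la_j=\infty$. When this sum is finite, uniqueness
fails already in $C_0^\infty(0,T)$.

\noindent{\rm(ii)} For given $\mu$ with
$\int_0^Te^{\la_jt}\mu(t)\,dt\ne0$ for all $j$, the same data determine
$f$.
\end{proposition}

Section 2 contains the proof of Theorem \ref{main}, and Section 3 that of
Proposition \ref{bdry}.

\section{Proof of Theorem \ref{main}}

For $g\in L^2(\R)$ with compact support, we put
$$
Mg(z):=\int_\R e^{zt}g(t)\,dt,\qquad z\in\mathbb{C},
$$
and we write $\|g\|$ for the norm in $L^2(\R)$. We use Plancherel's
formula and the rules for derivatives (when $g\in H^1(\R)$) and
translations:
\begin{equation}\label{rules}
\begin{gathered}
2\pi\|g\|^2=\int_\R|Mg(i\xi)|^2d\xi,\\
M(g')(z)=-zMg(z),\qquad M(g(\cdot-h))(z)=e^{hz}Mg(z).
\end{gathered}
\end{equation}

\medskip\noindent{\bf First Step: Reduction to moments.}

Fix an integer $m$ with $2m>\frac d2+1$, and give $X:=\mathcal D(A^m)$
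the norm $\|A^mv\|_{L^2(\Omega)}$. The eigenspaces of $A$ are mutually
orthogonal in $X$. By elliptic regularity and the Sobolev embedding, $X$
is continuously embedded in $C^1(\overline\Omega)$.

\begin{lemma}\label{reduce}
Let $B:X\to\R$ be bounded and linear. Then $Bu_\mu(\cdot,t)=0$ for
$T_1<t<T_2$ if and only if $M\mu(\la_j)\,BP_jf=0$ for all $j\in\N$.
\end{lemma}

\begin{proof}
Let $v:=u_\mu(\cdot,T_1)$. By \eqref{duhamel},
$$
P_jv=e^{-\la_jT_1}M\mu(\la_j)P_jf,\qquad
|e^{-\la_jT_1}M\mu(\la_j)|\le e^{-\la_j(T_1-T)}\|\mu\|_{L^1(0,T)}.
$$
Since $\la_j^me^{-\la_j(T_1-T)}$ is bounded in $j$, we have $v\in X$.
Hence $u_\mu(\cdot,T_1+\tau)=\sum_je^{-\la_j\tau}P_jv$ converges in $X$
for $\tau\ge0$, and
\begin{equation}\label{dirichlet}
Bu_\mu(\cdot,T_1+\tau)=\sum_{j=1}^\infty b_je^{-\la_j\tau},
\qquad b_j:=BP_jv.
\end{equation}
Choose $\varepsilon_j=\pm1$ with $\varepsilon_jb_j=|b_j|$. Orthogonality
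gives, for every $N$,
$$
\sum_{j\le N}|b_j|=B\Big(\sum_{j\le N}\varepsilon_jP_jv\Big)
\le\|B\|_{X'}\|v\|_X .
$$
So $\sum|b_j|<\infty$, and the series in \eqref{dirichlet} is holomorphic
for $\mathrm{Re}\,\tau>0$. If it has a first non-zero coefficient $b_k$,
then its product with $e^{\la_k\tau}$ tends to $b_k$ as
$\tau\to+\infty$. It is then not identically zero, and so cannot vanish
on an interval. Thus it vanishes on $(0,T_2-T_1)$ exactly when all $b_j$
are zero.
\end{proof}

Taking for $B$ the evaluation at $x_0$, we find
\begin{equation}\label{moments}
u_\mu(x_0,\cdot)=0\mbox{ on }(T_1,T_2)
\quad\Longleftrightarrow\quad
M\mu(\rho_n)=0\mbox{ for all }n,
\end{equation}
where $\rho_1<\rho_2<\cdots$ is the list, possibly finite or empty, of
the $\la_j$ with $j\in J(x_0)$.

\medskip\noindent{\bf Second Step: Proof of (i).}

The idea is that each vanishing moment lets us move the energy of $\mu$
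to later times without leaving $[0,T]$, while the total delay cannot
exceed $T$.

Let $g\in L^2(0,T)$ be real-valued, and let $Mg(\rho)=0$ with $\rho>0$.
Then
$$
w(t):=e^{-\rho t}\int_{-\infty}^te^{\rho s}g(s)\,ds
$$
vanishes both for $t\le0$ and for $t\ge T$. It belongs to $H^1(\R)$ and
satisfies $g=\rho w+w'$. We define
$$
\widetilde g:=\rho w-w'\in L^2(0,T).
$$
By \eqref{rules}, $Mg=(\rho-z)Mw$ and $M\widetilde g=(\rho+z)Mw$.
Therefore $M\widetilde g$ vanishes at every zero of $Mg$ other than
$\rho$, and $|M\widetilde g|=|Mg|$ on the imaginary axis. Moreover
$\widetilde g^{\,2}-g^2=-2\rho(w^2)'$, so an integration by parts gives
\begin{equation}\label{delay}
\int_0^Tt\,(\widetilde g^{\,2}-g^2)\,dt=2\rho\|w\|^2
=\frac1\pi\int_\R\frac{\rho}{\rho^2+\xi^2}\,|Mg(i\xi)|^2d\xi .
\end{equation}

Now let $g_0:=\mu:=\mu_1-\mu_2$. By \eqref{moments}, $Mg_0$ vanishes at
all $\rho_n$. As these numbers are distinct, we can define successively
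$g_n:=\widetilde{g_{n-1}}$, using $\rho=\rho_n$ at the $n$-th stage. For
every $n$ we have $|Mg_n(i\xi)|=|M\mu(i\xi)|$, and hence
$\|g_n\|=\|\mu\|$. Adding \eqref{delay} over the first $N$ stages, we
obtain
$$
\frac1\pi\int_\R\sum_{n=1}^N\frac{\rho_n}{\rho_n^2+\xi^2}\,
|M\mu(i\xi)|^2d\xi
=\int_0^Tt\,(g_N^2-g_0^2)\,dt\le T\|\mu\|^2.
$$
Since $\rho_n\to\infty$ and $\sum1/\rho_n=\infty$, the sum under the
integral increases to $+\infty$ for every $\xi$ as $N\to\infty$. By
monotone convergence, $M\mu(i\xi)=0$ for almost all $\xi$. Hence
$\|\mu\|=0$, which proves (i).

\medskip\noindent{\bf Third Step: Proof of (ii).}

By \eqref{moments}, we need $\mu\in C_0^\infty(0,T)$ with $M\mu(0)=1$ and
$M\mu(\rho_n)=0$ for all $n$. The polynomial
$$
p(\zeta):=\frac{(1+\zeta)(6-\zeta)}{10}=\frac{6+5\zeta-\zeta^2}{10}
$$
has $p(1)=1$ and $p(6)=0$. For $|\zeta|=1$ and $c:=\mathrm{Re}\,\zeta$,
\begin{equation}\label{stable}
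|p(\zeta)|^2=\frac{(1+c)(37-12c)}{50}=1-\frac{(1-c)(13-12c)}{50}\le1 .
\end{equation}

Put $h_n:=(\log6)/\rho_n$. Since $\sum h_n<\infty$, we can fix $N$ with
$2\sum_{n>N}h_n<T/2$. If the list $(\rho_n)$ is finite, we let $N$ be its
length. Take $\varphi\in C_0^\infty(0,T/2)$ with integral one, and set
$$
g_N:=\prod_{n\le N}\Big(1+\frac1{\rho_n}\frac{d}{dt}\Big)\varphi .
$$
By \eqref{rules}, $Mg_N(0)=1$ and $Mg_N(\rho_n)=0$ for $n\le N$. For a
finite list, $\mu=g_N$ is the required function. Otherwise we define, for
$n>N$,
$$
g_n(t):=\frac{6g_{n-1}(t)+5g_{n-1}(t-h_n)-g_{n-1}(t-2h_n)}{10}.
$$
All $g_n$ are supported in the compact set
$K:=\mathrm{supp}\,\varphi+[0,T/2]\subset(0,T)$, and
$$
Mg_n(z)=p(e^{h_nz})\,Mg_{n-1}(z).
$$
Since $e^{h_n\rho_n}=6$, induction gives
\begin{equation}\label{zeros}
Mg_n(0)=1,\qquad Mg_n(\rho_j)=0\quad\mbox{for }j\le n.
\end{equation}
By \eqref{stable}, $|Mg_n(i\xi)|\le|Mg_N(i\xi)|$ for real $\xi$. So
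$(g_n)$ is bounded in $H^k(\R)$ for every $k\ge0$, by \eqref{rules}.

Let $\mu$ be the weak limit in $L^2(\R)$ of a subsequence. It is
supported in $K$ and lies in every $H^k(\R)$, whence
$\mu\in C_0^\infty(0,T)$. For fixed $z$, the map $g\mapsto Mg(z)$ is a
bounded linear functional on $L^2(0,T)$. Thus \eqref{zeros} passes to the
limit: $M\mu(0)=1$ and $M\mu(\rho_j)=0$ for all $j$. This proves (ii) and
the theorem. \hfill$\blacksquare$

\section{Proof of Proposition \ref{bdry}}

We first recall why $A\psi=\la_j\psi$ and $\partial_\nu\psi=0$ on
$\gamma$ force $\psi=0$. Choose an open ball $U$ centred on $\gamma$ with
$U\cap\partial\Omega\subset\gamma$. By Green's formula, the extension of
$\psi$ by zero solves $\Delta\psi+\la_j\psi=0$ in the sense of
distributions in the connected open set $\Omega\cup U$. Solutions of this
equation are real analytic. Since $\psi$ vanishes in the non-empty open
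set $U\setminus\overline\Omega$, it vanishes identically.

Now we apply Lemma \ref{reduce} to $Bv=\partial_\nu v(x)$ for each
$x\in\gamma$, and the preceding fact to $\psi=M\mu(\la_j)P_jf$. We obtain
$$
\partial_\nu u=0\mbox{ on }\gamma\times(T_1,T_2)
\quad\Longleftrightarrow\quad
M\mu(\la_j)P_jf=0\mbox{ for all }j\in\N .
$$
Part (ii) follows by linearity in $f$. Part (i) follows from the Second
and Third Steps of Section 2, with $(\rho_n)$ now listing the $\la_j$ for
which $P_jf\ne0$. \hfill$\blacksquare$

\end{document}
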